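# Domination, exterior powers and singular hyperbolicity without ergodic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo and Salgado proved that an invariant splitting $E\oplus F$ is dominated if and only if the induced splitting of the exterior power of degree $\dim F$ is dominated. Their proof uses Oseledets' theorem and a uniform subadditive ergodic theorem. We deduce the result from one inequality for a single linear map. We also give short, self-contained proofs of their two applications: a criterion for singular hyperbolicity, in which we correct a sign, and the existence of singular adapted metrics in dimension three. A separate argument proves their conjectures on adapted metrics in all dimensions.

## 1. Introduction

Let $X$ be a $C^1$ vector field on a compact Riemannian $n$-manifold $M$, inwardly transverse to the boundary if there is one. Let $\Gamma$ be a compact invariant set of its flow. Write $x_t=X_t(x)$ and $A_t=DX_t$.

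For a linear isomorphism $A$ between Euclidean spaces, put $\mathrm m(A)=\|A^{-1}\|^{-1}$, and let $\det A>0$ denote the factor by which $A$ multiplies volume. The notation $u\asymp v$ means that $u/v$ lies between two positive constants.

An invariant splitting $T_\Gamma M=E\oplus F$ with nonzero summands is *dominated* if it is continuous and there are $K\ge 1$ and $\lambda>0$ such that

$$
r_t(x):=\frac{\|A_t|E_x\|}{\mathrm m(A_t|F_x)}\le Ke^{-\lambda t}\qquad(x\in\Gamma,\ t\ge0).\tag{1}
$$

The same definition applies to any continuous linear cocycle over a compact base. The set $\Gamma$ is *singular hyperbolic* if its singularities are hyperbolic and it has a dominated splitting with $\dim F\ge2$ and

$$
\|A_t|E_x\|\le Ke^{-\lambda t},\qquad \det(A_t|F_x)\ge K^{-1}e^{\lambda t}\qquad(x\in\Gamma,\ t\ge0).\tag{2}
$$

By compactness, a continuous change of metric affects only $K$.

### The theorems

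Put $c=\dim F$. The cocycle $\wedge^cA_t$ preserves the splitting $\wedge^cT_\Gamma M=\widetilde E\oplus\widetilde F$, where $\widetilde F=\wedge^cF$ and $\widetilde E$ is spanned by the products having at least one factor in $E$. The main theorem of [AS] is the following.

**Theorem A.** *An invariant splitting $E\oplus F$ is dominated for $A_t$ if and only if $\widetilde E\oplus\widetilde F$ is dominated for $\wedge^cA_t$.*

Let $J$ be a continuous field of nondegenerate indefinite quadratic forms over $\Gamma$. A cocycle $A_t$ is *strictly $J$-separated* if $v\ne0$ and $J(v)\ge0$ imply $J(A_tv)>0$ for all $t>0$. We assume that each function $t\mapsto J(A_tv)$ is $C^1$, and write $\dot J(v)$ for its derivative at $0$. By $\operatorname{tr}DX$ we mean the divergence of $X$ with respect to any fixed $C^1$ volume density.

**Theorem B.** *Suppose that $J$ has signature $(-,+,\dots,+)$ and that $A_t$ is strictly $J$-separated over $\Gamma$, with $n\ge3$.*

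1. *The cocycle $\wedge^{n-1}A_t$ is strictly $(-J)$-separated. Here $(n-1)$-vectors are identified with vectors by the cross product in a frame where $J=\operatorname{diag}(-1,1,\dots,1)$.*
2. *Suppose also that $J(X)\ge0$ on $\Gamma$, and that the singularities in $\Gamma$ are hyperbolic and are not sources. Then $\Gamma$ is singular hyperbolic if either of the following holds.*
   - *(a) There is a function $\delta$ with $\dot J\ge\delta J$ and $\int_0^t(2\operatorname{tr}DX-\delta)(x_s)\,ds\to+\infty$ as $t\to+\infty$, for every $x\in\Gamma$.*
   - *(b) The form $\dot J-2(\operatorname{tr}DX)J$ is positive definite on $\Gamma$.*

For $n=3$ this contains Theorem B of [AS], with one correction. Condition (a) is printed there with $-\infty$, although the proof and the examples use $+\infty$. The printed version is false (Remark 2). The standing assumptions of [AS] include hyperbolicity of the singularities and already exclude sources (Remark 1).

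**Theorem C.** *If $n=3$ and $\Gamma$ is singular hyperbolic, then there is a smooth Riemannian metric in which (1) and (2) hold with $K=1$ and some $\lambda>0$.*

### Previous work

The proof of Theorem A in [AS] compares the Lyapunov spectra of the two cocycles for every invariant measure. It then recovers uniform estimates from a subadditive ergodic result [ArS, Corollary 4.2]. The later papers [SC] and [ACS] quote the theorem from [AS].

Another available route is the Bochi–Gourmelon criterion [BG], which characterizes the existence of a dominated splitting by an exponential gap between singular values. Its proof in [BG] also uses Oseledets' theorem, and one must still identify the resulting splitting with the given one.

In [AS], Theorems B and C rest on the theory of $J$-separation from [AS13] and on Gourmelon's adapted metrics [G]. Salgado and Coelho [SC] extended both to $\dim E=1$ in any dimension, with the same printed sign in (a).

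Araújo, Coelho and Salgado [ACS] extended Theorem C to all singular hyperbolic sets, using an auxiliary flow on $M\times S^1$. They obtained metrics adapted to *sectional* expansion in special cases and left the general case as a conjecture.

### What is new

- **Theorem A** follows from the pointwise inequality $r_t\le\tilde r_t\le\max(r_t,r_t^c)$, where $\tilde r_t$ is the ratio (1) for the exterior power. The only tool is the singular value decomposition. The proof uses no invariant measures or limits, and it preserves the exponent $\lambda$.
- **Theorem B** follows from the classical cone criterion and Liouville's formula. We include a short proof of the cone criterion. Neither adapted metrics nor the generator of the exterior cocycle are needed.
- **Theorem C** follows from explicit integrals and one rescaling. The proof uses neither Theorems A and B nor Gourmelon's theorem.
- We also prove the following result, which contains Conjectures 1–3 of [AS] and the conjecture on $p$-sectional hyperbolic sets in [ACS]. It is not used for Theorems A–C.

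**Theorem D.** *In any dimension, let $E\oplus F$ be dominated, with $\|A_t|E_x\|\le Ke^{-\lambda t}$. Fix $1\le p\le\dim F$, and suppose that $\det(A_t|P)\ge K^{-1}e^{\lambda t}$ for every $p$-plane $P\subset F_x$ and all $t\ge0$. Then there is a smooth Riemannian metric in which these two estimates and (1) hold with $K=1$ and some $\lambda>0$. The same is true for $C^1$ diffeomorphisms.*

The techniques have classical origins, credited where they are used. The proofs assume no result from the papers cited.

## 2. Proof of Theorem A

**Lemma 1.** *Let $A:E\oplus F\to E'\oplus F'$ be an isomorphism between orthogonal sums of nonzero Euclidean spaces, with $AE=E'$, $AF=F'$ and $\dim F=c$. Put*

$$
r=\frac{\|A|E\|}{\mathrm m(A|F)},\qquad
\tilde r=\frac{\|\wedge^cA\,|\,\widetilde E\|}{\mathrm m(\wedge^cA\,|\,\widetilde F)}.
$$

*Then $r\le\tilde r\le\max(r,r^c)$.*

*Proof.* By the singular value decomposition, $E$ and $F$ have orthonormal bases $(e_i)$ and $(f_j)$ whose images are orthogonal. The wedge products of $c$ of these vectors form an orthonormal basis of $\wedge^c(E\oplus F)$, and their images are again orthogonal.

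The product $\xi=f_1\wedge\dots\wedge f_c$ spans $\widetilde F$, and the other products $\eta$ span $\widetilde E$. Hence

$$
\tilde r=\max_\eta\frac{|(\wedge^cA)\eta|}{|(\wedge^cA)\xi|}.
$$

Each $\eta$ arises from $\xi$ by exchanging $k$ of the $f_j$ for $k$ of the $e_i$, where $1\le k\le c$. Each exchange multiplies the length of the image by $|Ae_i|/|Af_j|\le r$, so $\tilde r\le\max(r,r^c)$. Some single exchange multiplies it by exactly $r$, so $\tilde r\ge r$. ∎

*Proof of Theorem A.* Suppose first that $E\oplus F$ is continuous. Change the metric continuously so that $E\perp F$, and apply Lemma 1 to $A_t$ at $x$:

$$
\tilde r_t\le Ke^{-\lambda t}\ \Longrightarrow\ r_t\le Ke^{-\lambda t},
\qquad\qquad
r_t\le Ke^{-\lambda t}\ \Longrightarrow\ \tilde r_t\le K^ce^{-\lambda t}.
$$

This is the required equivalence.

Continuity need not be assumed, because either splitting is continuous when the other is. One direction is clear. For the other, choose locally a continuous generator $\xi$ of $\widetilde F$ and a continuous $c$-form $\omega$ with kernel $\widetilde E$. Then $F=\{v:v\wedge\xi=0\}$ and $E=\{v:\iota_v\omega=0\}$ are kernels of continuous families of linear maps of constant rank. ∎

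The proof applies unchanged to any continuous linear cocycle over a compact base, in continuous or discrete time. Making the summands orthogonal and wedging singular bases are standard devices; they appear in [BG, §2] and [ACS, §3]. The point here is that they suffice for the whole theorem.

Since $\wedge^cA_t$ stretches $\widetilde F$ by exactly $\det(A_t|F)$, we also obtain the corollary to Theorem A in [AS], in every dimension. If $E$ is uniformly contracted, then (1) and (2) hold if and only if $\widetilde E\oplus\widetilde F$ is dominated and $\widetilde F$ is uniformly expanded.

## 3. Proof of Theorem B

### Part 1

Consider the quadratic form on $(n-1)$-vectors given by the Gram determinant

$$
G(v_1\wedge\dots\wedge v_{n-1})=\operatorname{Det}\big(J(v_i,v_j)\big)_{i,j},
$$

where $\operatorname{Det}$ is the ordinary signed determinant. In a frame where $J=\operatorname{diag}(\epsilon_i)$ with $\epsilon_i=\pm1$, the form $G$ is diagonal with entries $\prod_{j\ne i}\epsilon_j=-\epsilon_i$. So $G$ is the form $-J$ of the statement.

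Every nonzero $(n-1)$-vector $\xi$ is decomposable and represents a hyperplane $H$. This hyperplane contains an $(n-2)$-dimensional subspace on which $J$ is positive definite. Thus $G(\xi)\ge0$ exactly when $J|H$ is positive semidefinite, and $G(\xi)>0$ exactly when $J|H$ is positive definite. Strict separation carries hyperplanes of the first kind to hyperplanes of the second kind. ∎

### Part 2

The next lemma is the classical cone criterion; see [W] and [AS13].

**Lemma 2.** *If $J$ has constant index and $A_t$ is strictly $J$-separated, then*

$$
E=\{v:J(A_tv)\le0\ \ \forall t\in\mathbb R\},\qquad
F=\{v:J(A_tv)\ge0\ \ \forall t\in\mathbb R\}
$$

*form a dominated splitting. Moreover, $-J(v)\asymp|v|^2$ on $E$ and $J(v)\asymp|v|^2$ on $F$.*

*Proof.* Both sets are closed, invariant and stable under scalar multiplication. By strict separation, $J$ does not vanish on their nonzero vectors. Compactness gives the last assertion.

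For nonzero $e\in E_x$ and $f\in F_x$, the quadratic polynomial $s\mapsto J(f+se)$ has a unique positive root $s(e,f)$. By continuity, homogeneity and compactness,

$$
s(e,f)\asymp|f|/|e|.
$$

The time-one map sends the nonzero null vector $f+s(e,f)e$ to a positive vector. This means that $s(A_1e,A_1f)>s(e,f)$. The ratio of these two roots is unchanged by positive rescalings of $e$ and $f$, so by compactness it is at least a constant greater than $1$. Iterating, and using that $A_t^{\pm1}$ is bounded for $0\le t\le1$, we get $K,\lambda>0$ with

$$
\frac{|A_te|}{|e|}\le K\exp(-\lambda t)\,\frac{|A_tf|}{|f|}\qquad(t\ge0).\tag{3}
$$

It remains to show that $E$ and $F$ are complementary continuous subbundles. Pull back to $x$ a maximal negative subspace at $x_k$, and take a limit point in the Grassmannian as $k\to+\infty$. By strict separation this gives a subspace $E'\subset E_x$ whose dimension is the index of $J$. Pushing forward maximal positive subspaces gives a subspace $F'\subset F_x$ of complementary dimension. Hence $T_xM=E'\oplus F'$.

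Suppose that $e+f\in E_x$, with $e\in E'$ and $0\ne f\in F'$. Then (3) gives

$$
|A_tf|\le|A_t(e+f)|+|A_te|=o(|A_tf|),
$$

which is absurd. So $E_x=E'$. Reversing time and the sign of $J$ gives $F_x=F'$. Finally, a closed family of subspaces of constant dimension is continuous. ∎

We also use a standard compactness fact:

> If a continuous positive function satisfies $N_{t+s}(x)\le N_t(x_s)N_s(x)$, and $N_t(x)\to0$ for each $x\in\Gamma$, then $N_t\le Ke^{-\lambda t}$ for some $K,\lambda>0$.

To see this, cover $\Gamma$ by finitely many open sets, on each of which $N_{t_i}<1/2$ for some $t_i\ge1$. Let $T=\max t_i$. An orbit segment of length $t$ splits into at least $t/T-1$ such pieces and a remainder of length at most $T$.

So, for the splitting of Lemma 2, it suffices to prove at each point that $\|A_t|E_x\|\to0$ and $\det(A_t|F_x)\to\infty$.

*Contraction.* Since $A_tX(x)=X(x_t)$ and $J(X)\ge0$, we have $X(x)\in F_x$. If $X(x)\ne0$, take $f=X(x)$ in (3). As $X$ is bounded, $\|A_t|E_x\|\to0$.

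If $X(x)=0$, then $E_x$ is an eigenline of $DX(x)$. By domination, its eigenvalue has the smallest real part. This eigenvalue is negative because $x$ is hyperbolic and is not a source.

*Volume expansion.* For a nonzero vector $e$ in the line $E_x$, put

$$
Q_t(x)=\frac{J(e)}{J(A_te)}\exp\int_0^t2\operatorname{tr}DX(x_s)\,ds.
$$

This is a positive continuous multiplicative cocycle. By Liouville's formula and continuity of the splitting,

$$
Q_t\asymp\frac{(\det A_t)^2}{\|A_t|E\|^2}\asymp\det(A_t|F)^2.
$$

Also,

$$
\frac d{dt}\log Q_t(x)=2\operatorname{tr}DX(x_t)-\frac{\dot J(A_te)}{J(A_te)},\qquad J(A_te)<0.
$$

Under (a), this derivative is at least $(2\operatorname{tr}DX-\delta)(x_t)$, so $Q_t(x)\to\infty$. Under (b), it is positive, so $\min_\Gamma Q_1>1$ and again $Q_t(x)\to\infty$. ∎

The volume step uses only that $J$ is negative on $E$. It therefore also applies when $\delta$ comes from another form compatible with the splitting, as [AS] allows.

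**Remark 1 (sources).** In [AS], $\Gamma$ is the maximal invariant set of an open trapping region $U$. Suppose that $\sigma\in\Gamma$ is a hyperbolic source. All points near $\sigma$ have their whole orbit in $U$, so they belong to $\Gamma$. If $J(X)\ge0$ on $\Gamma$, then in a chart

$$
J_\sigma(DX(\sigma)v)=\lim_{s\to0}s^{-2}J\big(X(\sigma+sv)\big)\ge0\quad\text{for all }v.
$$

This is impossible, since $DX(\sigma)$ is onto and $J_\sigma$ is indefinite. So our hypothesis on sources is automatic in that setting.

**Remark 2 (the sign).** On the trapping region $S^1\times\{y^2+z^2<1/16\}$ in a solid torus, take

$$
X=\partial_\theta-y\,\partial_y-4z\,\partial_z,\qquad J=d\theta^2+dy^2-dz^2,\qquad\delta=-4.
$$

Then $J(X)>0$, and $\dot J-\delta J=4\,d\theta^2+2\,dy^2+4\,dz^2$ is positive definite. In particular, the flow is strictly $J$-separated. Since $2\operatorname{tr}DX-\delta=-6$, the integral in (a) tends to $-\infty$. But $\Gamma$ is an attracting periodic orbit with $\|A_t\|\le1$ for $t\ge0$, so it is not singular hyperbolic.

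## 4. Proof of Theorem C

We regard metrics as fields of quadratic forms and write $(A_t^*h)(v)=h(A_tv)$. Call a continuous field $h$ on an invariant bundle *regular* if $\dot h=\frac d{dt}\big|_{t=0}A_t^*h$ exists and is continuous. For any continuous $g$, the fundamental theorem of calculus shows that

$$
h=\int_0^TA_t^*g\,dt\quad\text{is regular, with}\quad\dot h=A_T^*g-g.\tag{4}
$$

The *rates* of a regular metric $h$ are the eigenvalues of $\dot h/2$ relative to $h$. They are continuous functions on $\Gamma$. In the metric $h$:

- $\frac d{dt}\log|A_tv|$ lies between the smallest and largest rates at $x_t$;
- for a $p$-plane $P$, $\frac d{dt}\log\det(A_t|P)$ is the trace of $\dot h/2$ on $A_tP$, which is at least the sum of the $p$ smallest rates.

Suppose that $E$ has a regular metric with largest rate $a$, that $F$ has one with rates $b_1\le\dots\le b_c$, and that

$$
a<0,\qquad a<b_1,\qquad b_1+\dots+b_p>0\qquad\text{on }\Gamma.\tag{5}
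$$

Integrating shows that the sum of these metrics satisfies contraction, domination and expansion of $p$-volumes with $K=1$ and

$$
\lambda=\min_\Gamma\,\min\{-a,\ b_1-a,\ b_1+\dots+b_p\}>0.
$$

This is a continuous metric on $T_\Gamma M$, which is what the construction in [AS] provides. A routine mollification, given in Section 6, makes it smooth on $M$.

For Theorem C we have $\dim E=1$ and $\dim F=2$, and we must obtain (5) with $p=2$.

**Step 1: length on $E$ and area on $F$.** Choose $T$ with $\|A_T|E\|<1<\det(A_T|F)$ on $\Gamma$. Apply (4) to the line bundles $E$ and $\wedge^2F$. This gives norms $|\cdot|_*$ on them with rates $a<0$ and $d>0$, respectively. Put $b=d-a$, so that $a<b$, and define

$$
\alpha_t(x)=\exp\int_0^ta(x_s)\,ds,\qquad\beta_t(x)=\exp\int_0^tb(x_s)\,ds\qquad(t\in\mathbb R).
$$

Then $\alpha_t\asymp\|A_t|E\|$ and $\alpha_t\beta_t\asymp\det(A_t|F)=\|A_t|F\|\,\mathrm m(A_t|F)$. Hence, for $t\ge0$,

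$$
\frac{\|A_{-t}|F_x\|}{\alpha_{-t}(x)}\asymp r_t(x_{-t}),\qquad
\frac{\|A_t|F_x\|}{\beta_t(x)}\asymp r_t(x).\tag{6}
$$

**Step 2: a metric on $F$ with rates between $a$ and $b$.** For $v\in F_x$, put

$$
h^-(v)=\int_{-\infty}^0\frac{|A_tv|^2}{\alpha_t(x)^2}\,dt,\qquad
h^+(v)=\int_0^\infty\frac{|A_tv|^2}{\beta_t(x)^2}\,dt,\qquad h=h^-+h^+.
$$

By (6) and domination, both integrals converge uniformly on unit vectors. So $h^-$ and $h^+$ are continuous metrics. The cocycle property gives

$$
h^-(A_sv)=\alpha_s^2\int_{-\infty}^s\frac{|A_tv|^2}{\alpha_t^2}\,dt,\qquad
h^+(A_sv)=\beta_s^2\int_s^\infty\frac{|A_tv|^2}{\beta_t^2}\,dt.
$$

Differentiate at $s=0$. The boundary terms $\pm|v|^2$ cancel, leaving

$$
\tfrac12\dot h=a\,h^-+b\,h^+.
$$

Thus $h$ is regular, and both its rates lie strictly between $a$ and $b$.

**Step 3: rescale.** Multiply $h$ by the positive function $\varphi=|w|_*/|w|_h$, where $0\ne w\in\wedge^2F_x$. The metric $\varphi h$ is regular and induces the area $|\cdot|_*$. Its rates therefore satisfy

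$$
b_1+b_2=d=a+b.
$$

Rescaling adds the same function $\dot\varphi/(2\varphi)$ to both rates, so Step 2 gives

$$
b_2-b_1<b-a.
$$

Subtracting yields $b_1>a$. Together with $a<0$ and $d>0$, this is (5). ∎

The integral in Step 2 is a two-sided Lyapunov norm, as in Pesin theory. Weights that vary along the orbit are used in [G]. The choice $b=d-a$ is what makes the metric compatible with the prescribed area.

## 5. Proof of Theorem D

We use Bochi's midpoint method [B, Proposition 4.1], which builds on [BN]. The diffeomorphism case of Theorem D follows quickly from that proposition. Related continuous-time metrics, built from barycenters, were used for entropy estimates in [KMP]. I have not found the application to sectional hyperbolicity in the literature.

Given two inner products, diagonalize them simultaneously as $g=\sum y_i^2$ and $h=\sum s_i^2y_i^2$, with $s_i>0$. Their *geometric mean* is

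$$
g\#h=\sum s_iy_i^2.
$$

If $h=g(S\cdot,\cdot)$, then $g\#h=g(S^{1/2}\cdot,\cdot)$, so the mean is well defined and continuous. The diagonal form shows that it is symmetric, that it commutes with pullback by isomorphisms and with passage to exterior powers, and that $(\gamma^2g)\#h=\gamma\,(g\#h)$ for $\gamma>0$.

The mean is monotone in each variable because the matrix square root is monotone. Indeed, if $P,Q$ are positive definite, $P^2\le Q^2$ and $(Q-P)v=\mu v$ with $v\neq0$, then

$$
0\le\langle(Q^2-P^2)v,v\rangle=\mu\langle(P+Q)v,v\rangle,
$$

so $\mu\ge0$.

**Lemma 3.** *Let $W\subset T_\Gamma M$ be a continuous invariant subbundle of rank $q$, and let $T,\varepsilon>0$. Then $W$ has a regular metric whose rates $\rho_1\le\dots\le\rho_q$ satisfy, for all $x\in\Gamma$ and $k\le q$,*

$$
\rho_q(x)\le\tfrac1T\log\|A_T|W_x\|+\varepsilon,\qquad
\sum_{i\le k}\rho_i(x)\ge\tfrac1T\log\mathrm m\big({\wedge^k}(A_T|W_x)\big)-\varepsilon.\tag{7}
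$$

*The right-hand sides are computed in the original metric.*

*Proof.* The original metric $g=g_0$ satisfies, for some $L>0$,

$$
e^{-2Lt}g\le A_t^*g\le e^{2Lt}g\qquad(t\ge0).\tag{8}
$$

On $W$, define

$$
\tau_j=2^{-j}T,\qquad g_j=g_{j-1}\#A_{\tau_j}^*g_{j-1}.
$$

Property (8) passes to pullbacks by the flow and to geometric means. So every $g_j$ satisfies it with the same $L$.

If $g'=g\#A_\tau^*g$, then $A_\tau^*g'=A_{2\tau}^*g\,\#\,A_\tau^*g$. By monotonicity, at any given point,

$$
A_{2\tau}^*g\le\gamma^2g\quad\Longrightarrow\quad A_\tau^*g'\le\gamma g'.
$$

The same holds with both inequalities reversed, and on every exterior power.

Fix $j$ and put $\tau=\tau_j$. Write the singular values of $A_\tau|W_x$ in the metric $g_j$ as $e^{\tau\ell_1}\le\dots\le e^{\tau\ell_q}$. Applying the last implication $j$ times shows that the $\ell_i$ satisfy (7) with $\varepsilon=0$. By (8), $|\ell_i|\le L$.

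Now let $h=\frac1\tau\int_0^\tau A_t^*g_j\,dt$. By (4), $h$ is regular, and the eigenvalues of $\dot h/2$ relative to $g_j$ are

$$
\frac{e^{2\tau\ell_i}-1}{2\tau}=\ell_i+O(\tau).
$$

By (8), $e^{-2L\tau}g_j\le h\le e^{2L\tau}g_j$. The min–max principle then gives $\rho_i=\ell_i+O(\tau)$, with constants depending only on $L$ when $\tau\le1$. Take $j$ large. ∎

*Proof of Theorem D.* The number $\mathrm m(\wedge^p(A_T|F_x))$ is the product of the $p$ smallest singular values of $A_T|F_x$. It equals $\det(A_T|P)$ for a suitable $p$-plane $P$. So for large $T$ the hypotheses give, on all of $\Gamma$,

$$
\|A_T|E\|<1,\qquad\|A_T|E\|<\mathrm m(A_T|F),\qquad\mathrm m\big({\wedge^p}(A_T|F)\big)>1.\tag{9}
$$

Apply Lemma 3 to $E$ and to $F$, with this $T$ and a small $\varepsilon$. By compactness, the resulting rates satisfy (5).

For a diffeomorphism, take $T=2^j$ and stop at $g_j$, for which $\tau_j=1$. In that metric, the inequalities (9) hold at time $1$. They are strict, so they persist under uniform approximation by a smooth metric on $M$. Iterating them gives the result. ∎

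## 6. Smoothing

The inequalities (5) are strict, and the rates depend continuously on $(h,\dot h)$. The following lemma therefore supplies the smooth metrics in Theorems C and D. Its proof is Friedrichs' commutator argument [F].

**Lemma 4.** *For every regular metric $h$ on $T_\Gamma M$, there are smooth Riemannian metrics $h_k$ on $M$ such that $h_k\to h$ and $\dot h_k\to\dot h$ uniformly on $\Gamma$.*

*Proof.* Extend $h$ to a continuous metric on $M$. By (4), the average $\frac1\tau\int_0^\tau A_t^*h\,dt$ is regular on the interior of $M$, which contains $\Gamma$. On $\Gamma$, this average and its derivative converge uniformly to $h$ and $\dot h$ as $\tau\to0$.

By a partition of unity, it now suffices to approximate a regular field $u$ of quadratic forms with compact support in a chart. There

$$
\dot u=Xu+DX^{\mathsf T}u+u\,DX,
$$

where $Xu$ is the entrywise derivative along orbits. In particular, $Xu$ is continuous.

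Let $\phi_\eta$ be a standard mollifier supported in the ball of radius $\eta$. We must show that $X(u*\phi_\eta)\to Xu$ uniformly. Integration by parts along $X$ is justified by changing variables $y\mapsto X_t(y)$ and differentiating at $t=0$. It gives

$$
X(u*\phi_\eta)(x)-\big((Xu)*\phi_\eta\big)(x)=\int u(y)\,k_\eta(x,y)\,dy,
$$

where

$$
k_\eta(x,y)=\operatorname{div}_y\big[(X(y)-X(x))\,\phi_\eta(x-y)\big].
$$

The function $k_\eta(x,\cdot)$ has integral zero and is supported within distance $\eta$ of $x$. Its $L^1$ norm is uniformly bounded because $X$ is $C^1$. We may thus replace $u(y)$ by $u(y)-u(x)$ in the integral, which then tends to zero uniformly.

The sum of the mollified pieces is smooth and positive definite near $\Gamma$. Glue it to the original metric away from $\Gamma$. ∎
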